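\documentclass[runningheads]{llncs}
\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SE}[2]{\Sigma_{#1}^{#2\mathrm{EXP}}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Read}{\mathrm{Read}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\Ok}{\mathrm{Ok}}

\begin{document}
\title{The Complexity of Quantifier Alternation for Arrays as Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Quantifier Alternation for Arrays as Powers}
\institute{}
\maketitle

\begin{abstract}
We show that a true sentence with $k$ quantifier blocks over arrays with cardinality constraints has a witness with $(k-1)$-fold exponentially many distinct tuples of elements. The bound holds for every element structure, and its height is optimal. As an application, we determine the exact complexity of every level of the quantifier alternation hierarchy for Skolem arithmetic, for BAPA, and for arrays of natural numbers with cardinality constraints. In all three theories, two blocks are NEXP-complete and three blocks are 2NEXP-complete.
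\end{abstract}

\section{Introduction}

Specifications of array programs often say that a relation holds at every position, or at a certain number of positions. Combinatory array logic \cite{dMB} supports statements of the first kind. Boolean algebra with Presburger arithmetic (BAPA) \cite{KNR} supports those of the second kind for sets. Raya and Kun\v{c}ak \cite{RK} combined the two by treating arrays as members of a power of the element structure. They proved that satisfiability in the resulting logic, QFBAPAI, is in NP whenever it is in NP for the elements. The reason is sparsity. By a theorem of Eisenbrand and Shmonin \cite{ES}, a satisfiable formula has a model in which only polynomially many different tuples of elements occur.

That result concerns one block of quantifiers. Entailment already needs two blocks when a specification hides an auxiliary array. The full theory of a power reduces to the theory of its elements \cite{Mos,FV}, but the reduction counts the indices of each logical type, and with two blocks there can be doubly exponentially many types. The sparsity argument no longer applies, because the truth of a quantified subformula is not a function of a few cardinalities written in it.

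For Presburger arithmetic, Haase \cite{Haase} determined the complexity of each level of quantifier alternation. For its weak power, Skolem arithmetic, and for BAPA, the first level is NP-complete \cite{Gra89,KR}. We know of no completeness result for any later level of either theory.

In this paper, we show that sparsity survives quantifier alternation. We write BAPAI for the extension of QFBAPAI with quantifiers over arrays. Our main contribution is that, over any element structure, a true sentence with $k$ blocks has a witness with $(k-1)$-fold exponentially many different tuples. The witness can be checked in $(k-1)$-fold exponential time, using one query with $k$ blocks to the element theory. The case $k=1$ recovers the NP bound of \cite{RK}. The proof rests on a fact about sums of sets. There are doubly exponentially many subsets of $\{0,1\}^d$, yet any sum of such subsets is determined by an additive summary of singly exponential dimension.

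Together with matching lower bounds, this yields the classification in table~\ref{tab}. Here $\SE{j}{r}$ is alternating $r$-fold exponential time with $j$ phases, the first one existential. With two blocks, all these theories cost the same as Presburger arithmetic. With more blocks, numerical elements and cardinality constraints each add exactly one exponential.

\begin{table}[ht]
\centering
\caption{The class for which each fragment is complete (theorem~\ref{thm:exact}, corollary~\ref{cor:skolem}).}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{l|cccc}
 & $\Sigma_1$ & $\Sigma_2$ & $\Sigma_3$ & $\Sigma_k$, $k\ge4$\\ \hline
Finite sets & NP & NEXP & $\SE{2}{}$ & $\SE{k-1}{}$\\
Finite sets with cardinalities (BAPA) & NP & NEXP & 2NEXP & $\SE{k-2}{2}$\\
Arrays over $\N$, Skolem arithmetic & NP & NEXP & 2NEXP & $\SE{k-2}{2}$\\
Arrays over $\N$ with cardinalities & NP & NEXP & 2NEXP & $\SE{k-3}{3}$
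\end{tabular}
\end{table}

\section{Quantified Formulas over Power Structures}

Let $L$ be a first-order language with a constant $0$, let $\cM$ be an $L$-structure with at least two elements, and let $I$ be a countably infinite set. An \emph{array} is a map from $I$ to $\cM$ that is $0$ at all but finitely many indices. The \emph{column} of a tuple of arrays $\overline a$ at the index $i$ is the tuple of elements $\overline a(i)$.

\begin{definition}
An index formula has the form $(x_1\ne0\lor\dots\lor x_m\ne0)\land\psi$, where $\psi(x_1,\dots,x_m)$ is a quantifier-free formula of $L$. For an index formula $\varphi$, the term $\#\varphi$ denotes the number of indices whose column satisfies $\varphi$. BAPAI is first-order logic with variables ranging over arrays and with atoms
\[
K_1\cdot\#\varphi_1+\dots+K_d\cdot\#\varphi_d\le K_0,
\]
where the $K_i$ are integers in binary. A formula is plain if all its atoms have the form $\#\varphi\le0$.
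\end{definition}

We write $|x|$ for $\#(x\ne0)$. An integer variable is a difference $|x|-|x'|$. A finite index set of unspecified size is the support of an existentially quantified array, to which the other arrays are confined by quantifier-free guards. Our upper bounds therefore cover both features.

A $\Sigma_k$ formula is a prenex formula with $k$ alternating blocks of quantifiers, possibly empty, the first one existential. $\Pi_k$ formulas are dual. The number $k$ is always fixed. Put $\exp_0(n)=n$ and $\exp_{r+1}(n)=2^{\exp_r(n)}$. We write $E_r$ for any bound of the form $\exp_r(n^{O(1)})$, where $n$ is the length of the input and the constant may depend on $k$. Thus $\SE{j}{r}$ refers to time $E_r$, and $\SE{1}{0}=\mathrm{NP}$.

Consider a sentence
\[
\Phi\equiv\exists\overline x_1\forall\overline x_2\dots Q_k\overline x_k.\ F(\#\varphi_1,\dots,\#\varphi_d).
\]
We first recall the construction of Feferman and Vaught \cite{FV} in the form of a game.

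\begin{definition}
A type of depth $0$ is a vector in $\{0,1\}^d$. A type of depth $j+1$ is a non-empty set of types of depth $j$. A column for all $k$ blocks has as its type the vector of truth values of $\varphi_1,\dots,\varphi_d$. A column for the first $k-j-1$ blocks has as its type the set of the depth-$j$ types of its extensions to the next block. A type is realizable if some column has it.
\end{definition}

A type of depth $j$ can be written out with $E_j$ symbols. Let $o_j$ be the depth-$j$ type of the zero column. Then $o_0$ is the zero vector and $o_j\in o_{j+1}$.

A \emph{configuration} of depth $j$ is a finite multiset of types of depth $j$. A \emph{successor} of a configuration of depth $j+1$ is obtained by adding finitely many copies of $o_{j+1}$ and then replacing each member by one of its elements. Let $W_0$ be the set of configurations of depth $0$ whose sum satisfies $F$. Let $W_{j+1}$ be the set of configurations having some successor in $W_j$ if block $k-j$ is existential, and having all successors in $W_j$ if it is universal. The set $W_j$ depends on $\cM$ only through $o_0,\dots,o_j$.

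\begin{lemma}\label{lem:game}
Adding a copy of $o_j$ does not affect membership in $W_j$. Moreover, suppose that arrays for the first $k-j$ blocks vanish outside a finite set $J$. They satisfy the rest of $\Phi$ if and only if the multiset of the types of their columns in $J$ belongs to $W_j$.
\end{lemma}
\begin{proof}
Both claims hold for $j=0$ because $o_0=0$. We proceed by induction. Every successor of $c+o_{j+1}$ is a successor of $c$, and each successor $c'$ of $c$ gives the successor $c'+o_j$ of $c+o_{j+1}$. This proves the first claim. For the second, any arrays chosen for the next block vanish outside some finite $J'\supseteq J$. Their entries at different indices are independent, so the multisets of types that arise on such sets $J'$ are exactly the successors. \qed
\end{proof}

In particular, $\Phi$ is true if and only if $W_{k-1}$ contains a configuration of realizable types.

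\section{Explicit Bounds for Linear Systems}

We collect the facts on integer programming that the main proof needs. The norm $\|\cdot\|$ is the maximum norm. In a system $Bz\le b$, the matrix $B$ is integral and the constraints $z\ge0$ are always among the rows. We write $N$ for the number of columns of $B$, and $H$ for an integer bounding the absolute values of its subdeterminants.

The first lemma is the proximity theorem of Cook, Gerards, Schrijver and Tardos \cite{CGST}. We adjust their proof to preserve residues and small coordinates.

\begin{lemma}\label{lem:prox}
Let $z$ be an integer solution and $v$ a real solution of a system, and let $m,q$ be positive integers. There is an integer solution $z'\equiv z\pmod m$ with $\|z'-v\|\le NH(q+m)$ such that, for each coordinate $t$:
\begin{itemize}
\item $z'_t$ lies between $z_t$ and $v_t$, and $z'_t\ge\min(z_t,q)$;
\item if $|z_t-v_t|\le q$ then $z'_t=z_t$.
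\end{itemize}
\end{lemma}
\begin{proof}
Choose a sign for each row of $B$ so that the signed row is non-negative on $z-v$. The vectors on which all signed rows are non-negative form a pointed cone. By Cramer's rule, it is generated by integer vectors of norm at most $H$. By Carath\'eodory's theorem, $z-v=\sum_i\lambda_ig_i$ with $\lambda_i\ge0$ and at most $N$ such generators $g_i$. Let $\eta_i$ be the largest multiple of $m$ not exceeding $\max(\lambda_i-q,0)$, and set
\[
z'=z-\sum_i\eta_ig_i=v+\sum_i(\lambda_i-\eta_i)g_i.
\]
No row takes opposite signs on two generators, so its value on $z'$ lies between its values on $v$ and $z$. Hence $z'$ is a solution and $z'_t$ lies between $z_t$ and $v_t$. The norm bound follows from $\lambda_i-\eta_i<q+m$.

If $z'_t\ne z_t$, then some $g_i$ with $\eta_i>0$ is non-zero at $t$. For this $i$ we have $\lambda_i-\eta_i\ge q$. Thus $|z_t-v_t|>q$ and $|z'_t-v_t|\ge q$. In particular, $z'_t<z_t$ implies $z'_t\ge v_t+q\ge q$. \qed
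\end{proof}

Given positive integers $\alpha,\beta,m$, call two points of $\N^d$ equivalent if they are congruent modulo $m$ and satisfy the same integral inequalities $a\cdot y\le b$ with $\|a\|\le\alpha$ and $|b|\le\beta$. The equivalence classes are the \emph{cells} of the \emph{format} $(\alpha,\beta,m)$. Each cell is described by a congruence and by inequalities with constants at most $\beta+1$ in absolute value. A set \emph{has} this format if it is a union of cells. Such sets are closed under Boolean operations. For projections we use the argument of Haase, Krishna, Madnani, Mishra and Zetzsche \cite{HKMMZ}.

\begin{lemma}\label{lem:proj}
Consider a system $Bz\le Ay+b$ together with a condition on the residues of $y$ and $z$ modulo $m$. Let $\alpha$ and $\beta$ bound the absolute values of the entries of $A$ and $b$, and put $K=3N^2H^3$. The set of $y\in\N^d$ that admit an integer solution $z$ has format $(K\alpha,\,K(\beta+m),\,m\cdot H!)$. Each such $y$ admits a solution with $\|z\|\le K(d\alpha\|y\|+\beta+m)$.
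\end{lemma}
\begin{proof}
Suppose that $y$ admits a solution. The polyhedron lies in the non-negative orthant, so it has a vertex $B_0^{-1}(A_0y+b_0)$, where the subscript selects $N$ rows. Put $\delta=|\det B_0|\le H$. Lemma~\ref{lem:prox} with $q=1$ gives a solution
\[
z(y)=B_0^{-1}(A_0y+b_0)+f/\delta,\qquad f\in\mathbb Z^N,\quad\|f\|\le2NH^2m.
\]
The entries of $\delta B_0^{-1}$ are integers bounded by $H$, which gives the norm bound.

Our set is therefore the union, over all choices of the rows and of $f$, of the sets of $y$ for which $z(y)$ is a solution. The integrality and the residues of $z(y)$ depend only on $y$ modulo $\delta m$, a divisor of $m\cdot H!$. Multiplying $Bz(y)\le Ay+b$ by $\delta$ gives inequalities in $y$ with coefficients bounded by $K\alpha$ and constants bounded by $K(\beta+m)$. \qed
\end{proof}

Because of the factor $H!$, we need $H$ to stay small even when $N$ is large.

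\begin{lemma}\label{lem:det}
Partition the columns of $B$ into groups. Call a row simple if, up to sign, it is a unit vector or the characteristic vector of a group. If the other rows span a space of dimension at most $d$ and have entries bounded by $\alpha\ge1$, then one can take $H=(N\alpha)^d$.
\end{lemma}
\begin{proof}
A non-singular submatrix uses at most $d$ rows that are not simple. Expand its determinant along them. Each expansion contributes a factor of at most $N\alpha$, and the simple rows form a totally unimodular matrix. \qed
\end{proof}

Let $\cN=\langle\N,0,1,+,\le\rangle$. The last lemma is a form of Weispfenning's bound \cite{Wei}.

\begin{lemma}\label{lem:pres}
Consider types over $\cN$ for arbitrary quantifier-free formulas of total length $n$, with binary coefficients and with variables in $k$ blocks. There are explicit bounds $R_1,\dots,R_k\le E_2$, one for each block, with the following property. If a column for the first $j$ blocks respects the bounds, then each of its extensions to block $j+1$ has the same type as an extension that respects them.
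\end{lemma}
\begin{proof}
We show by induction that the type of depth $j$ is constant on the cells of a format $(\alpha_j,\beta_j,m_j)$ with $\alpha_j\le E_1$ and $\beta_j,m_j\le E_2$. For $j=0$, take $(2^n,2^n,1)$. The depth-$(j+1)$ type of a column is determined by the cells that its extensions reach. Apply lemma~\ref{lem:proj} to each cell, with $H=(n\alpha_j)^n\le E_1$ and hence $H!\le E_2$. This gives the next format. It also shows that a cell reachable from a column $y$ is reached by an extension of norm at most $E_2\cdot(1+\|y\|)$. Choose $R_1,\dots,R_k$ accordingly, in this order. \qed
\end{proof}

The truth of each quantified subformula depends only on the type. So the quantifiers of a $\Sigma_k$ sentence over $\cN$ can be restricted to numbers with $E_1$ bits.

\section{Sparse Witnesses and a Verifier for BAPAI}

Membership in $W_0$ depends on $d$ counters, each of which is a sum over the members of the configuration. We show that $W_j$ has a similar description with $E_j$ counters, although the number of types of depth $j$ is one exponential larger. Along with the counters, we keep a sum in a finite monoid.

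\subsection{Sketches}

Call a finite commutative monoid $S$ \emph{ordered} if it has a partial order with $s\le s+s'$ for all $s,s'$. We say that $s$ \emph{absorbs} $s'$ if $s+s'=s$. Given a family with sum $s$, go through its members and keep those that change the running sum. We obtain a \emph{core} of fewer than $|S|$ members with sum $s$, and $s$ absorbs all other members. Conversely, a core together with any absorbed elements has sum $s$.

\begin{definition}
A sketch of size $D$ for a set $W$ of configurations consists of:
\begin{itemize}
\item numbers $d\le D$ and $m\le2^D$, and an ordered monoid $S$ with $|S|\le2^D$;
\item a map $\mu$ from types to $\{0,1\}^d\times S$, extended additively to a map from configurations to $\N^d\times S$;
\item for each $s\in S$, a set $P_s\subseteq\N^d$ of format $(2^D,2^D,m)$.
\end{itemize}
We require that a configuration $c$ with $\mu(c)=(y,s)$ is in $W$ if and only if $y\in P_s$.
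\end{definition}

By lemma~\ref{lem:proj} without parameters, every cell of this format meets a fixed box of side $2^{D^{O(1)}}$. To \emph{tabulate} the sketch is to list $d$, $m$, the addition of $S$, and the points of each $P_s$ in that box. From this list we can enumerate the cells of $P_s$ in time $2^{D^{O(1)}}$. Complementing each $P_s$ gives a sketch of the complement of $W$.

The exchange argument of \cite{ES} does not need cancellation, so it applies to sketches.

\begin{lemma}\label{lem:sparse}
Let $W$ have a sketch of size $D$ and let $c\in W$. Then $W$ contains a configuration made of $O(D^2)$ of the types of $c$, with multiplicities at most $2^{D^{O(1)}}$.
\end{lemma}
\begin{proof}
Among the configurations that use only types of $c$ and have image $\mu(c)$, let $c'$ have the lexicographically least vector of multiplicities. Suppose it uses $t$ types. The subsets of these types have at most $(t+1)^d|S|$ images. If two different subsets $A,A'$ had the same image, then $c'-A+A'$ and $c'-A'+A$ would both have image $\mu(c)$, and one of them would precede $c'$. Hence $2^t\le(t+1)^D2^D$ and $t=O(D^2)$.

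Let $\mu(c')=(y,s)$. Introduce a variable $z_\tau$ for the multiplicity of each type of $c'$. Require $z_\tau=c'(\tau)$ if $c'(\tau)<|S|$, and $z_\tau\ge|S|$ otherwise. Require also that the vector part of $\mu(z)$ lies in the cell of $y$. Every solution consists of a core of $c'$ and absorbed members, so it belongs to $W$. The system is solved by $c'$ and has $H\le(td2^D)^t$. Lemma~\ref{lem:proj} gives a solution of the required norm. \qed
\end{proof}

\subsection{Sums of Sets}

Fix $d\le D$ and an ordered monoid $S$ with $|S|\le2^D$. For non-empty sets $T_i\subseteq\{0,1\}^d\times S$, let $\sum_iT_i$ be the set of sums that take one element from each $T_i$. We show that, in forming such a sum, all but exponentially many choices can be made by $d+1$ fixed rules.

A \emph{plan} is a tuple $\pi=(s,u_0,\dots,u_d)$, where $s\in S$ and each $u_p$ is an integer vector of norm at most $d!$ such that $a\mapsto u_p\cdot a$ is injective on $\{0,1\}^d$. Put
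\[
T^s=\{a\mid(a,s')\in T\text{ for some $s'$ absorbed by }s\}.
\]
The \emph{class} of $T$ under $\pi$ is the tuple $\kappa=(\kappa_0,\dots,\kappa_d)$ in which $\kappa_p$ maximizes $u_p\cdot a$ over $a\in T^s$. If $T^s$ is empty, the class is the empty tuple. There are $2^{D^{O(1)}}$ plans and at most $C=2^{d(d+1)}$ non-empty classes.

\begin{lemma}\label{lem:sum}
There is a number $\Delta=2^{D^{O(1)}}$, independent of the finite family $(T_i)$, with the following property. A pair $(y,s)$ lies in $\sum_iT_i$ if and only if there are a plan beginning with $s$ and a set $J$ of at most $\Delta$ subscripts such that
\[
y=w+\sum_{i\notin J}b_i,
\]
where $(w,s)\in\sum_{i\in J}T_i$ and each $b_i$ is an entry of the class of $T_i$.
\end{lemma}
\begin{proof}
$\Leftarrow)$ Each $b_i$ comes from an element of $T_i$ whose monoid part is absorbed by $s$. Adding these elements to $(w,s)$ gives $(y,s)$.

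$\Rightarrow)$ Write $(y,s)=\sum_i(a_i,s_i)$ with $(a_i,s_i)\in T_i$. Let $J_1$ be the subscripts of a core of $(s_i)$. For $i\notin J_1$ we have $a_i\in T_i^s$. We first approximate $y'=\sum_{i\notin J_1}a_i$ by means of a plan, and then repair the error.

By Carath\'eodory's theorem, $y'$ is a convex combination of $d+1$ vertices of the convex hull of $\sum_{i\notin J_1}T_i^s$, with weights $\lambda_0,\dots,\lambda_d$. Each vertex is the unique maximizer of a linear form, which we may take to be injective on $\{0,1\}^d$. The vertex is then the sum of the maximizers over the sets $T_i^s$. These depend only on the order that the form induces on $\{0,1\}^d$. The same order is induced by an integer vector of norm at most $d!$: take a vertex of the polyhedron given by $u\cdot(a-a')\ge1$ for all $a$ above $a'$, and clear denominators.

We thus obtain a plan for which
\[
y'=\sum_\kappa\sum_{p=0}^d\lambda_pn_\kappa\,\kappa_p,
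\]
where $n_\kappa$ is the number of $i\notin J_1$ with $T_i$ of class $\kappa$. Round the numbers $\lambda_pn_\kappa$ up or down, keeping their sum $n_\kappa$ for each class. Set $b_i=\kappa_p$ for that many subscripts of class $\kappa$. The error $\varepsilon=\sum_{i\notin J_1}(a_i-b_i)$ has norm at most $(d+1)C$.

For $\delta\in\{-1,0,1\}^d$, let $z_\delta$ be the number of $i\notin J_1$ with $a_i-b_i=\delta$. Then $z$ solves the system $\sum_\delta z_\delta\,\delta=\varepsilon$, $z\ge0$, which has $N=3^d$ and $H=d!$. By Cramer's rule, a vertex $v$ of this system has norm at most $q=d!(d+1)C$. Apply lemma~\ref{lem:prox} with $m=1$. The resulting solution satisfies $z'\le z$. Indeed, $z'_\delta$ lies between $v_\delta$ and $z_\delta$, and if $z_\delta<v_\delta$ then $|z_\delta-v_\delta|\le q$, so that $z'_\delta=z_\delta$.

Consequently $\varepsilon=\sum_{i\in J_2}(a_i-b_i)$ for a set $J_2$ disjoint from $J_1$ with
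\[
|J_2|\le3^d\big(q+3^dd!(q+1)\big).
\]
Let $\Delta$ be this bound plus $|S|$. Keep the original choices on $J=J_1\cup J_2$ and use $b_i$ elsewhere. The vectors sum to $y$. The monoid parts on $J$ sum to $s$, since they form a core together with absorbed elements. \qed
\end{proof}

The next lemma is the central step: one block of quantifiers costs one exponential in the size of the sketch.

\begin{lemma}\label{lem:sketch}
Each $W_j$ has a sketch of size $E_j$, which can be tabulated from $\Phi$ and $o_0,\dots,o_j$ in time $E_{j+1}$. Its map can be evaluated on a given type in time $E_j$.
\end{lemma}
\begin{proof}
For $W_0$, take the identity map, the trivial monoid, $m=1$, and the set defined by $F$. Suppose that $W_j$ has a sketch of size $D$, with the notation above. We construct one of size $D'=2^{D^{O(1)}}$ for $W_{j+1}$. By complementation, we may assume that the block is existential. For a type $\tau$ of depth $j+1$, put $T(\tau)=\{\mu(\sigma)\mid\sigma\in\tau\}$. The class of $\tau$ under a plan is that of $T(\tau)$. Write $o=o_{j+1}$.

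\medskip\noindent\textbf{The monoid and the map.} Let
\[
U=\{(\ell,w,s)\mid0\le\ell\le\Delta,\ w\in\{0,\dots,\ell\}^d,\ s\in S\}.
\]
A \emph{table} is a subset of $U$ containing $(0,0,0)$. To add two tables, form all pairwise sums and discard those with $\ell>\Delta$. Tables form a commutative monoid, ordered by inclusion.

The new sketch has a counter $\nu_{\pi,\kappa}$ and a table $\Theta_{\pi,\kappa}$ for each plan $\pi$ and class $\kappa$. Its monoid $S'$ is the corresponding product of copies of the monoid of tables. A type $\tau$ of class $\kappa$ under $\pi$ contributes $1$ to $\nu_{\pi,\kappa}$ and the table $\{(0,0,0)\}\cup(\{1\}\times T(\tau))$ to $\Theta_{\pi,\kappa}$. It contributes the neutral elements to the other classes.

For a configuration, $\nu_{\pi,\kappa}$ thus counts the members of class $\kappa$. The table $\Theta_{\pi,\kappa}$ records, for each $\ell\le\Delta$, the sums obtainable from $\ell$ distinct members of that class. The number of counters and $\log|S'|$ are both $2^{D^{O(1)}}$.

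\medskip\noindent\textbf{The accepted values.} Given any pair $(\nu,\Theta)$, let $(\hat\nu,\hat\Theta)$ result from adding the contributions of $\Delta$ copies of $o$. We put $\nu\in P'_\Theta$ if there are
\begin{itemize}
\item a plan $\pi=(s,u_0,\dots,u_d)$,
\item an entry $(\ell_\kappa,w_\kappa,s_\kappa)\in\hat\Theta_{\pi,\kappa}$ for each class, with $\sum_\kappa s_\kappa=s$, and
\item numbers $z_{\kappa,p}\in\N$ for each non-empty class $\kappa$ and $0\le p\le d$,
\end{itemize}
such that
\begin{equation}\label{eq:step}
\sum_pz_{\kappa,p}=\hat\nu_{\pi,\kappa}-\ell_\kappa\ \text{ for each }\kappa,
\qquad
\sum_\kappa w_\kappa+\sum_{\kappa,p}z_{\kappa,p}\,\kappa_p\in P_s.
\end{equation}
For the class of $o$, the equality is relaxed to $\ge$. For the empty class, its left side is $0$.

Let $(\nu,\Theta)$ be the image of $c$. We check that $c\in W_{j+1}$ if and only if $\nu\in P'_\Theta$.

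$\Rightarrow)$ Take a successor of $c$ in $W_j$. By lemma~\ref{lem:game}, we may assume that it adds at least $\Delta$ copies of $o$. Apply lemma~\ref{lem:sum} to its image under $\mu$. The set $J$ contains at most $\Delta$ of the added copies, so its members of class $\kappa$ give an entry of $\hat\Theta_{\pi,\kappa}$. Let $z_{\kappa,p}$ count the remaining members of class $\kappa$ that use entry $p$ of their class. Then \eqref{eq:step} holds.

$\Leftarrow)$ Add to $c$ as many copies of $o$ as $\Delta$ plus the slack in the relaxed equality. In each class, obtain $(w_\kappa,s_\kappa)$ from $\ell_\kappa$ members. Exactly $\sum_pz_{\kappa,p}$ members remain, and we assign $\kappa_p$ to $z_{\kappa,p}$ of them. These choices have monoid parts absorbed by $s$. By \eqref{eq:step}, the resulting successor is in $W_j$.

\medskip\noindent\textbf{The format.} Fix $\Theta$, the plan, the entries, and a cell of $P_s$. Then \eqref{eq:step} is a system in $N\le(d+1)C$ variables with parameters $\nu$, together with a congruence modulo $m$. Its constants are bounded by $2^{D^{O(1)}}$. The rows coming from the cell span a space of dimension at most $d$, so lemma~\ref{lem:det} gives
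\[
H=(Nd2^D)^d=2^{D^{O(1)}}.
\]
By lemma~\ref{lem:proj}, all the sets $P'_\Theta$ have a common format whose three numbers have $2^{D^{O(1)}}$ bits. This completes the sketch.

To tabulate it, go through all $\Theta$ and all $\nu$ in the box. For each, try all plans, entries and cells, and all $z$ within the norm bound of lemma~\ref{lem:proj}. This takes time $2^{D'^{O(1)}}$. The contribution of $\tau$ is computed from $T(\tau)$ in time $2^{D^{O(1)}}$. The stated bounds follow by induction. \qed
\end{proof}

To test a single configuration of depth $j$, we only need the sketch of depth $j-1$. This saves an exponential in the running time.

\begin{lemma}\label{lem:eval}
Given $\Phi$, the types $o_0,\dots,o_j$, and a configuration $c$ of depth $j$ written with $E_j$ symbols and binary multiplicities, one can decide $c\in W_j$ in deterministic time $E_j$.
\end{lemma}
\begin{proof}
For $j=0$, evaluate $F$. Otherwise, assume again that the block is existential, and tabulate the sketch of $W_{j-1}$, of size $D\le E_{j-1}$. For each type $\tau$ that occurs in $c$ or equals $o_j$, and each $g\in T(\tau)$, introduce a variable $z_{\tau,g}$. It counts the copies of $\tau$ replaced by an element with image $g$. For each $s\in S$ and each cell of $P_s$, we must decide whether there is an integer vector $z\ge0$ such that:
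\begin{enumerate}
\item $\sum_gz_{\tau,g}=c(\tau)$ for each $\tau$, with $\ge$ for $\tau=o_j$;
\item $\sum_{\tau,g}z_{\tau,g}\,g=(y,s)$ for some $y$ in the cell.
\end{enumerate}
Call such a vector good. Consider the linear system formed by condition 1, the inequalities of the cell, and the bounds $z_{\tau,g}\le|S|$ for those $g$ whose monoid part is not absorbed by $s$. Every good vector solves it, because unabsorbed members lie in the core. The system has $N\le E_j$, and lemma~\ref{lem:det} gives $H=(Nd2^D)^d\le E_j$. We look for a rational solution $v$ by linear programming. If there is none, there is no good vector.

Suppose that $z$ is good, and apply lemma~\ref{lem:prox} with $q=|S|$ and the modulus $m$ of the sketch. The vector part for $z'$ lies in the same cell. Since $z'\ge\min(z,|S|)$ in every coordinate, $z'$ contains a core of $z$. On unabsorbed coordinates, $z$ and $v$ both lie in $[0,|S|]$, so $z'=z$ there. Hence the monoid part is still $s$, and $z'$ is good.

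It is therefore enough to search within distance $\rho=NH(|S|+m)$ of $v$. Process the variables in order, grouped by $\tau$. Maintain the set of reachable triples formed by the partial vector sum, the partial monoid sum, and the partial count for the current $\tau$. Check condition 1 at the end of each group, and condition 2 after the last group. Every numerical partial sum is within $N\rho$ of the corresponding sum for $v$. So at most $(2N\rho+1)^{d+1}|S|\le E_j$ triples are kept at each step. \qed
\end{proof}

\subsection{The Verifier}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Fix $k\ge1$ and let $\cM$ be any element structure.
\begin{enumerate}
\item Every true $\Sigma_k$ sentence of BAPAI has a witness for its outermost block with at most $E_{k-1}$ distinct columns, which vanishes outside at most $E_k$ indices.
\item There is a nondeterministic algorithm, running in time $E_{k-1}$, that takes a $\Sigma_k$ sentence $\Phi$ of BAPAI and on each branch either rejects or outputs a $\Sigma_k$ sentence of $L$. The sentence $\Phi$ is true if and only if some output holds in $\cM$.
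\end{enumerate}
\end{theorem}

\begin{figure}[ht]
\fbox{\parbox{.95\textwidth}{
Given a sentence $\Phi$ and a certificate $w$ of size $E_{k-1}$:
\begin{enumerate}
\item Read from $w$ types $o_0,\dots,o_{k-1}$ and a configuration $c$ of depth $k-1$.
\item Reject unless $o_0=0$ and $o_j\in o_{j+1}$ for all $j<k-1$.
\item Reject unless $c\in W_{k-1}$, using lemma~\ref{lem:eval}.
\item Output the prenex form of
\[
\bigwedge_{j<k}\chi_{o_j}(\overline0)\ \land\bigwedge_{\tau\text{ occurs in }c}\exists\overline x_1.\,\chi_\tau(\overline x_1).
\]
\end{enumerate}}}
\caption{Verifier for the $\Sigma_k$ fragment of BAPAI.}
\label{fig:ver}
\end{figure}

\begin{proof}
Each type $\tau$ is defined by a formula $\chi_\tau$ of $L$. At depth $0$, it is a conjunction of index formulas and their negations. At greater depth, with $\overline y$ the next block,
\[
\chi_\tau\equiv\bigwedge_{\sigma\in\tau}\exists\overline y.\,\chi_\sigma\ \land\ \forall\overline y.\bigvee_{\sigma\in\tau}\chi_\sigma.
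\]
At depth $j$, this formula has size $E_j$ and is a Boolean combination of $\Sigma_j$ formulas after prenexing. Hence the algorithm of figure~\ref{fig:ver} runs in time $E_{k-1}$ and outputs a $\Sigma_k$ sentence.

$\Rightarrow)$ If $\Phi$ is true, then $W_{k-1}$ contains a configuration of realizable types. By lemmas~\ref{lem:sketch} and~\ref{lem:sparse}, it contains one with $E_{k-1}$ types and multiplicities at most $E_k$. Choosing one column for each type proves the first claim. This configuration and the true types $o_j$ form a certificate whose output holds in $\cM$.

$\Leftarrow)$ If an output holds, then the guessed $o_j$ are the true ones and the types of $c$ are realizable. Since $c\in W_{k-1}$, lemma~\ref{lem:game} shows that $\Phi$ is true. \qed
\end{proof}

QFBAPAI also has existentially quantified element variables shared by all indices. To allow them in front of $\Phi$, treat them as constants and quantify them existentially in the output. If $L$ has no constant, $0$ can be one of them. For $k=1$, we recover the NP bound of \cite{RK} over finite index sets.

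\section{Exact Complexity for Sets and Numerical Arrays}

Let $\cB=\langle\{0,1\},0\rangle$. Arrays over $\cB$ are finite sets, and BAPAI over $\cB$ is BAPA interpreted in the finite subsets of an infinite universe. Over $\cB$ and $\cN$, the tower in theorem~\ref{thm:main} stops growing after a few blocks.

\begin{theorem}\label{thm:exact}
Let $r=1$ for plain formulas over $\cB$. Let $r=2$ for arbitrary formulas over $\cB$ and for plain formulas over $\cN$. Let $r=3$ for arbitrary formulas over $\cN$. In each case and for every $k\ge1$, the truth of $\Sigma_k$ sentences is complete for
\[
\SE{k-h}{h},\qquad\text{where }h=\min(k-1,r),
\]
under polynomial-time many-one reductions.
\end{theorem}

\subsection{Upper Bounds}

Put $r_0=1$ for $\cB$ and $r_0=2$ for $\cN$. Thus $r=r_0$ for plain formulas, and $r=r_0+1$ otherwise. The realizable types of all depths can be listed in time $E_{r_0}$, each with pointers to its elements. For $\cB$, inspect all columns. For $\cN$, inspect those that respect the bounds of lemma~\ref{lem:pres}. Let $t\le E_{r_0}$ be the number of these types.

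\medskip\noindent\textbf{The case $k\le r$.} We need nondeterministic time $E_{k-1}$. For $k=1$, use theorem~\ref{thm:main} and the fact that the existential theories of $\cB$ and $\cN$ are in NP. For $k-1\ge r_0$, list the realizable types, guess a sparse configuration, and apply lemma~\ref{lem:eval}.

This leaves $k=2$ over $\cN$. By theorem~\ref{thm:main} and lemma~\ref{lem:pres}, it suffices to guess $E_1$ columns and their multiplicities, each with $E_1$ bits. We compute the depth-$1$ types of these columns and of the zero column. Write equations as pairs of inequalities. Then each of the $E_1$ truth assignments to the atoms gives a linear system in the at most $n$ variables of the second block, with $H\le E_1$. By lemma~\ref{lem:prox} with $m=q=1$, it is solved by finding a rational solution and inspecting $E_1$ nearby integer points. We finish with lemma~\ref{lem:eval}.

\medskip\noindent\textbf{The case $k>r$.} An alternating machine starts from the empty configuration of depth $k$ and chooses $k-r$ successors in turn. It then applies lemma~\ref{lem:eval} at depth $r$. A move from $c$ is given by the numbers $z_{\tau,\sigma}$ of copies of $\tau$ replaced by $\sigma\in\tau$. It is legal if $\sum_\sigma z_{\tau,\sigma}=c(\tau)$ for each $\tau$, with $\ge$ for the type of the zero column. It remains to show that numbers with $E_r$ bits suffice.

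For arbitrary formulas, the whole game is a $\Sigma_k$ sentence over $\cN$ in the variables $z_{\tau,\sigma}$, with the legality conditions as guards. Its length is $E_{r_0}$. By lemma~\ref{lem:pres}, numbers with $E_{r_0+1}=E_r$ bits suffice.

For plain formulas, we claim that membership of a realizable configuration in $W_j$ depends only on its multiplicities truncated at $t^j$. This is clear for $j=0$. Suppose that $c$ and $c'$ agree after truncation at $t^{j+1}$, and take a move from $c$. Add the same number of copies of $o_{j+1}$ to $c'$. Where the multiplicities of a type $\tau$ agree, copy the move. Where they differ, both are at least $t^{j+1}$, so $z_{\tau,\sigma}\ge t^j$ for some $\sigma$. In $c'$, give $\min(z_{\tau,\sigma'},t^j)$ copies to each other $\sigma'\in\tau$, and give the rest, at least $t^j$, to $\sigma$. The two successors agree after truncation at $t^j$, and the claim follows by induction and symmetry.

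The machine may therefore truncate every configuration and every number $z_{\tau,\sigma}$ at $t^k$. This proves the upper bounds.

\subsection{Lower Bounds}

We represent longer and longer binary words by arrays, using the words of one length as the positions of the next. A word is identified with the number in which position $t$ has weight $2^t$. Thus the positions of a word of length $\exp_r(n)$ are the words of length $\exp_{r-1}(n)$. All formulas below depend on a parameter $n$ and are computable in time polynomial in $n$. They are put in prenex form without comment.

Over $\cN$, our plain atoms will only be equations and inequalities between sums of arrays, required to hold at every index. A \emph{set} is an array with values in $\{0,1\}$. The $\Pi_1$ formula $\forall w.\,(w+w\le u\to w=0)$ says that $u$ is a set. Its subsets are the arrays $e\le u$. Among them, complement is defined by $e+e'=u$, and $g=e\cap f$ by
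\[
g\le e\ \land\ g\le f\ \land\ e+f\le g+u.
\]
These values exist and are unique. So any Boolean condition on subsets of $u$ has both a $\Sigma_1$ and a $\Pi_1$ form, and we use whichever is needed. Over $\cB$, such conditions are quantifier-free.

\begin{definition}
A coding of level $r$ declares certain tuples of arrays to be codes of words of length $\exp_r(n)$, so that every word has a code. At level $0$, any $n$ arrays form a code, and a bit is $1$ when its array is non-zero. At level $r\ge1$, we require a coding of level $r-1$ and:
\begin{itemize}
\item a $\Pi_r$ formula $\Code(X)$ that defines the codes;
\item for $b\in\{0,1\}$, a $\Sigma_r$ formula $\Read_b(X,Y)$ which, for a code $X$, holds exactly when $Y$ is a level $r-1$ code of a position where the word of $X$ has bit $b$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:np}
Suppose that there is a coding of level $r$, and let $R$ be a relation in NP. From a string $w$ and unary parameters $n_1,\dots,n_t$, one can compute in polynomial time a $\Sigma_{r+1}$ formula saying that $X_1,\dots,X_t$ are level $r$ codes with these parameters and that $R$ holds of $w$ and their words. Consequently, the $\Sigma_{j+r}$ fragment is $\SE{j}{r}$-hard for each $j\ge1$.
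\end{lemma}
\begin{proof}
For $r=0$, the first claim is the Cook--Levin theorem. Let $r\ge1$. The tableau construction gives a 3CNF in the bits of the given words and of one more word $X_0$, which is satisfied by some $X_0$ exactly when $R$ holds. Here $X_0$ has length $\exp_r(n_0)$ for a polynomially bounded $n_0$, and every clause mentions $X_0$. The construction is uniform. Given three literals by their signs, words and positions, we can test whether they form a clause in time polynomial in $|w|$, the parameters, and the lengths of the positions.

By induction, this test is a $\Sigma_r$ formula in level $r-1$ codes $Y_1,Y_2,Y_3$. So ``some clause is false'' is a disjunction, over the finitely many choices of signs and words, of $\Sigma_r$ formulas
\[
\exists Y_1,Y_2,Y_3.\ \mathrm{Clause}(Y_1,Y_2,Y_3)\land\bigwedge_{l=1}^3\Read_{b_l}(X_{i_l},Y_l),
\]
where $b_l$ falsifies literal $l$. Negate this disjunction, add the conjuncts $\Code(X_i)$ for $0\le i\le t$, and quantify $X_0$ existentially. The result is $\Sigma_{r+1}$.

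For hardness, membership of $w$ in a language of $\SE{j}{r}$ can be written as $\exists X_1\forall X_2\dots Q_jX_j.\,R(w,X_1,\dots,X_j)$. Here $R$ is decidable in polynomial time, and the words have length $\exp_r(n)$ for $n$ polynomial in $|w|$. Relativize these quantifiers to codes. If $Q_j$ is existential, use the formula for $R$. Otherwise, use the negation of the formula for its complement. In both cases the first block merges with $Q_j$, leaving $j+r$ blocks. \qed
\end{proof}

We obtain codings by attaching positions to indices.

\begin{definition}
Suppose that there is a coding of level $r-1$. A labelling of level $r$ consists of a $\Pi_r$ formula $\Ok(\Lambda)$ and a $\Sigma_r$ formula $\Row(\Lambda,Y,e)$ such that:
\begin{itemize}
\item each tuple $\Lambda$ satisfying $\Ok$ begins with a set $u$ and determines a partial map from $u$ to words of length $\exp_{r-1}(n)$, called labels;
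\item every map from a finite set of indices to such words arises in this way;
\item under $\Ok(\Lambda)$, the formula $\Row(\Lambda,Y,e)$ holds exactly when $Y$ is a level $r-1$ code and $e$ is the set of indices labelled by its word.
\end{itemize}
\end{definition}

Two of our constructions store bits in the divisibility of a number by primes, an idea due to Gr\"adel \cite{Gra89} and also used by Haase \cite{Haase}. Linnik's theorem \cite{Lin} states that the least prime in a residue class coprime to its modulus is polynomially bounded in the modulus. Hence there is an integer $\gamma$ such that, for every word $p$ of length $\ell\ge1$, the set
\[
\mathrm{Pr}(p)=\{q<2^{\gamma\ell}\mid q\text{ is prime and }q\equiv2p+1\pmod{2^{\ell+1}}\}
\]
is non-empty. For words of the same length these sets are disjoint, and membership in them is decidable in polynomial time.

\begin{lemma}\label{lem:code}
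A labelling of level $r$ gives a coding of level $r$, which is plain if the labelling is. With cardinality constraints, it also gives a coding of level $r+1$.
\end{lemma}
\begin{proof}
For the first claim, let $X=(\Lambda,v)$, where $v$ marks the indices that carry bit $1$. Define
\begin{align*}
\Code(X)\equiv{}&\Ok(\Lambda)\land v\subseteq u\ \land\\
&\forall Y,e.\ \big(\Row(\Lambda,Y,e)\to e\ne\emptyset\land(e\subseteq v\lor e\cap v=\emptyset)\big),\\
\Read_1(X,Y)\equiv{}&\exists e.\ \Row(\Lambda,Y,e)\land e\subseteq v,\\
\Read_0(X,Y)\equiv{}&\exists e.\ \Row(\Lambda,Y,e)\land e\cap v=\emptyset.
\end{align*}
A code has exactly one bit at each position. Every word is coded by taking one index for each position.

For the second claim, we first express $|x|=Q\cdot|y|$ by a $\Sigma_{r+1}$ formula, where $Q$ is a level $r$ code of a word $Q_0\dots Q_{\ell-1}$. The formula asks for a tuple $\Lambda$ satisfying $\Ok$ whose sets $e_t$ of indices labelled $t$ follow Horner's rule:
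\[
|e_{\ell-1}|=Q_{\ell-1}|y|,\qquad|e_t|=2|e_{t+1}|+Q_t|y|\ \ (t<\ell-1),\qquad|e_0|=|x|.
\]
The middle condition is the conjunction, for $b=0,1$, of the universal closures over $Y,Y',e,e'$ of
\begin{multline*}
Y'=Y+1\ \land\ \Row(\Lambda,Y,e)\ \land\ \Row(\Lambda,Y',e')\ \land\ \Read_b(Q,Y)\\
\to\ |e|=2|e'|+b|y|.
\end{multline*}
The successor relation on coded positions is $\Sigma_r$ by lemma~\ref{lem:np} at level $r-1$. So this condition is $\Pi_r$. The other two conditions are written in the same way, with tests for the last and the first position.

Now let $X$ be a single array and let $Y$ be a level $r$ code with parameter $n$. The formula $\Read_b(X,Y)$ asks for level $r$ codes $Q,Q'$ with parameter $n+\gamma$, and for arrays $y,y',x,x'$, such that:
\begin{itemize}
\item $Q\in\mathrm{Pr}(Y)$, $Q'<Q$, and $Q'=0$ if and only if $b=1$;
\item $|y'|=1$, $|x|=Q|y|$, $|x'|=Q'|y'|$, and $|X|=|x|+|x'|$.
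\end{itemize}
The words $Q,Q'$ are long enough, since $\exp_r(n+\gamma)\ge\gamma\exp_r(n)$. By lemma~\ref{lem:np} and the previous paragraph, the formula is $\Sigma_{r+1}$. It says that some prime of $\mathrm{Pr}(Y)$ divides $|X|$ if $b=1$, and that some such prime does not divide $|X|$ if $b=0$. At least one of these always holds. Put
\[
\Code(X)\equiv\forall Y.\,\lnot\big(\Read_0(X,Y)\land\Read_1(X,Y)\big).
\]
A word is coded by letting $|X|$ be the product of the primes in all sets $\mathrm{Pr}(p)$ such that the word has bit $1$ at $p$. \qed
\end{proof}

\begin{lemma}\label{lem:label}
There are plain labellings of level $1$ over $\cB$ and $\cN$, and there is a plain labelling of level $2$ over $\cN$.
\end{lemma}
\begin{proof}
At level $1$, let $\Lambda=(u,a_0,\dots,a_{n-1})$. The formula $\Ok$ says that $u$ is a set and the $a_j$ are subsets of it. The label of an index records which $a_j$ contain it. The formula $\Row^1(\Lambda,Y,e)$ asks for sets $b_j$ with intersection $e$, where $b_j=a_j$ if $Y_j\ne0$ and $b_j=u\setminus a_j$ otherwise. This is $\Sigma_1$. By lemma~\ref{lem:code}, we now have a coding of level $1$.

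At level $2$, let $\Lambda=(u,x)$. Given a word $Y$ of length $2^n$, say that a number $q$ \emph{refutes} an index $i\in u$ if $q\in\mathrm{Pr}(p)$ for some position $p$ and the truth value of ``$q$ divides $x(i)$'' differs from bit $p$ of $Y$. The index has label $Y$ if no number refutes it. It has at most one label, and every label is obtained by taking for $x(i)$ a product of primes.

Let $q$ be a level $0$ code with $\gamma n$ bits. The $\Sigma_1$ formula $\mathrm{Div}(q,g)$ asks for arrays $y,y_j,u_j$ and sets $\rho_j\subseteq u$, for $j<\gamma n$. It requires $(y_j,u_j)=(y,u)$ if bit $j$ of $q$ is $1$, and $(y_j,u_j)=(0,0)$ otherwise. It also requires
\[
x=\sum_j2^j(y_j+\rho_j),\qquad u+\sum_j2^j\rho_j\le\sum_j2^ju_j,\qquad g=u\setminus\bigcup_j\rho_j.
\]
Powers of two are written by repeated doubling with auxiliary variables. At each $i\in u$, the $\rho_j(i)$ are the bits of the remainder of $x(i)$ modulo $q$. So $g$ can only be the set of $i\in u$ for which $q$ divides $x(i)$.

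Let $\Ok(\Lambda)$ say that $u$ is a set and that, for every code $q$ of a positive number, some $g$ satisfies $\mathrm{Div}(q,g)$. This is $\Pi_2$. It holds whenever $u$ is a set and $x$ vanishes outside $u$.

Assume $\Ok(\Lambda)$ and let $Y$ be a level $1$ code. Then ``$f$ is the set of indices refuted by $q$'' is expressed by a $\Sigma_1$ formula $\mathrm{Ref}(q,f)$. It says that either $q$ lies in no set $\mathrm{Pr}(p)$ and $f=\emptyset$, or there are $p,g$ with $q\in\mathrm{Pr}(p)$, $\mathrm{Div}(q,g)$, and
\[
\big(\Read_0(Y,p)\land f=g\big)\lor\big(\Read_1(Y,p)\land f=u\setminus g\big).
\]
The tests on $q$ and $p$ come from lemma~\ref{lem:np} at level $0$.

To define $\Row$, we must say that every index outside $e$ is refuted by some number. Stated directly, this would cost an extra alternation. Instead, we choose all the refuting numbers at once, as the labels of a level $1$ labelling $(u,\overline a)$ with $\gamma n$ bits:
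\begin{multline*}
\Row(\Lambda,Y,e)\equiv\Code(Y)\land e\subseteq u\land\exists\overline a\subseteq u.\ \forall q,f,g.\\
\big(\mathrm{Ref}(q,f)\land\Row^1((u,\overline a),q,g)\ \to\ e\cap f=\emptyset\land g\subseteq e\cup f\big).
\end{multline*}
This $\Sigma_2$ formula says that no index of $e$ is refuted, and that each index of $u\setminus e$ is refuted by its label in $\overline a$. \qed
\end{proof}

By lemmas~\ref{lem:code} and~\ref{lem:label}, each logic in theorem~\ref{thm:exact} has codings of all levels up to its value of $r$. Apply lemma~\ref{lem:np} at level $h$ with $j=k-h$. Its construction introduces no cardinality constraints of its own. This completes the proof of theorem~\ref{thm:exact}.

\subsection{Corollaries: Skolem Arithmetic and Entailment}

Skolem arithmetic is the theory of $\langle\N\setminus\{0\},\cdot,=,|\rangle$. Let $\omega(x)$ be the number of distinct prime divisors of $x$.

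\begin{corollary}\label{cor:skolem}
The $\Sigma_2$ fragment of Skolem arithmetic is NEXP-complete, and its $\Sigma_k$ fragment is $\SE{k-2}{2}$-complete for $k\ge3$. If linear inequalities over terms $\omega(x)$ are added, the complexity is unchanged for $k\le3$ and becomes $\SE{k-3}{3}$-complete for $k\ge4$.
\end{corollary}
\begin{proof}
Identify a positive integer with the array of its prime exponents. Multiplication becomes addition, divisibility becomes $\le$ at every index, and $\omega(x)$ becomes $|x|$. This gives the upper bounds. Conversely, the lower bounds over $\cN$ use only these atoms and the test $x=0$, which is $x+x=x$. \qed
\end{proof}

\begin{corollary}
Over $\cB$ and over $\cN$, entailment between existential BAPAI formulas is coNEXP-complete.
\end{corollary}
\begin{proof}
The failure of such an entailment is a $\Sigma_2$ sentence. Conversely, $\exists\overline x\forall\overline y.\,F$ is false exactly when the formula ``true'' entails $\exists\overline y.\,\lnot F$. \qed
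\end{proof}

\subsection{Optimality of the General Bound}

For arbitrary element structures, the height of the tower in theorem~\ref{thm:main} cannot be lowered.

\begin{theorem}
Expand $\cN$ by the function $2^x$ and the function $\mathrm{bit}(x,z)$ giving bit $z$ of $x$. For every $k\ge2$, there are true plain $\Sigma_k$ sentences of length polynomial in $n$ all of whose witnesses have at least $\exp_{k-1}(n)$ distinct columns.
\end{theorem}
\begin{proof}
We construct a labelling of each level $r$. Let $\Lambda=(u,x)$, and let $\Ok$ say that $u$ is a set and $x(i)<\exp_r(n)$ at every index. The label of $i\in u$ is the binary expansion of $x(i)$. For $r=1$, define the sets $a_j$ by $\mathrm{bit}(x,j)=1$ on $u$ and use lemma~\ref{lem:label}.

For $r>1$, take the coding of level $r-1$ from lemma~\ref{lem:code}. Let $z,z'$ range over arrays with entries below $\exp_{r-1}(n)$. The formula $\Row^r(\Lambda,Y,e)$ says that $\Code(Y)$ and $e\subseteq u$ hold and that there is a $z$ with the following property. For all $z',P,g,g'$ and both bits $b$, if
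\[
\Read_b(Y,P)\land\Row^{r-1}((u,z),P,g)\land\Row^{r-1}((u,z'),P,g'),
\]
then $\mathrm{bit}(x,z)\ne b$ throughout $g\setminus e$ and $\mathrm{bit}(x,z')=b$ throughout $g'\cap e$. Thus each label in $u\setminus e$ differs from $Y$ at the position chosen by $z$, and each label in $e$ agrees with $Y$ at every position. The hypothesis is $\Sigma_{r-1}$, so the formula is $\Sigma_r$.

The sentence $\exists X.\,\Code(X)$ at level $k-1$ is true and $\Sigma_k$. In any witness, each of the $\exp_{k-1}(n)$ labels occurs as a value of $x$. \qed
\end{proof}

\section{Related Work}

Our starting point is the NP bound of Raya and Kun\v{c}ak \cite{RK}. It builds on the use of the Eisenbrand--Shmonin theorem \cite{ES} for quantifier-free BAPA \cite{KR}, and was later extended to sums \cite{Raya}. Other decidable array logics offer quantification over indices or counting \cite{BMS,AGP,DHK}. They can constrain the indices arithmetically, which BAPAI cannot, but their decision procedures do not treat alternating quantifiers over arrays.

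The decidability of powers goes back to Mostowski \cite{Mos} and to Feferman and Vaught \cite{FV}. Sankaran \cite{San} gives Feferman--Vaught decompositions of elementary size for prefix classes. For full Skolem arithmetic, triply exponential lower and upper bounds are classical \cite{FiR,FR}. The closest earlier work on its fragments is by Gr\"adel \cite{Gra89}. He proved that the existential fragment is NP-complete, and that many prefix classes are an exponential harder than their Presburger counterparts. For Boolean algebras, Kozen \cite{Koz} classified the full theory and Gr\"adel \cite{Gra90} studied bounded alternation. The first row of table~\ref{tab} is close to those results and is included for comparison.

Kuncak, Nguyen and Rinard \cite{KNR} translate BAPA into exponentially larger Presburger formulas with the same alternation. With Haase's theorem \cite{Haase}, that approach gives the bound $\SE{k-1}{2}$ for $k\ge2$ blocks. Theorem~\ref{thm:exact} removes an exponential for $k=2$ and an alternation for $k\ge3$, and matches the result with lower bounds.

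On the technical side, lemmas~\ref{lem:prox}, \ref{lem:proj} and~\ref{lem:pres} adapt \cite{CGST}, \cite{HKMMZ} and \cite{Wei}. The rounding in lemma~\ref{lem:sum} is in the spirit of the Shapley--Folkman lemma \cite{Starr}. Dynamic programming around a fractional solution, as in lemma~\ref{lem:eval}, is a known method for integer programs with few constraints \cite{EW}. The new ingredient in the upper bounds is a notion of sketch that is closed under both negation and quantification.

\section{Conclusion and Future Work}

We have shown that the sparsity behind NP satisfiability for arrays as powers persists at every level of quantifier alternation, independently of the element structure. This gave the exact complexity of all levels of Skolem arithmetic, of BAPA, and of their combination. In particular, entailment with hidden arrays and cardinality constraints has the same complexity as entailment with hidden variables in Presburger arithmetic.

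All our results concern a fixed number of blocks. They do not settle the question of Ferrante and Rackoff \cite{FR,CH} whether the weak power of a structure with an elementary theory always has an elementary theory. It would also be useful to know whether the plans of lemma~\ref{lem:sum} can be generated on demand, as this could lead to a practical solver for two blocks.

\end{document}
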